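\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eqd}{\overset{d}{=}}

\title[A one-page proof of the age-of-gossip bounds]{A one-page proof of the Maranzatto--Michelen bounds on the age of gossip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maranzatto and Michelen proved that the expected age of information at a vertex $v$ of an $n$-vertex gossip network is comparable to $m_*=\min\{r: r|B_r(v)|\ge n\}$, with constants depending on the degrees. Their proof uses time reversal, a coupling with first passage percolation, and two tail inequalities. We give a direct one-page proof that uses none of these, and it yields a stronger theorem. For $t\ge m_*/3$, the expected age at time $t$ lies between $m_*/6$ and $(\Delta+1)m_*$, where $\Delta$ is the maximum degree. The lower constant is now absolute, and the upper constant is optimal for every $\Delta\ge3$. Separately, we give a short proof of their percolation identity.
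\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The model}
Let $G$ be a graph with $n$ vertices, minimum degree $\delta$ and maximum degree $\Delta$. Replace each edge by two opposite arcs, and add a \emph{source} $o$ with an arc to every vertex of $G$. The arcs carry independent Poisson clocks. In Yates' model \cite{Y} their rates are
\[
w_{(o,y)}=\frac1n,\qquad w_{(x,y)}=\frac1{\deg_G x}\quad(x\ne o).
\]
Each node $x$ holds a timestamp $N_x(t)$. The source has $N_o(t)=t$, and all other timestamps start at $0$. When the arc $(x,y)$ rings, $N_y$ is replaced by $\max\{N_x,N_y\}$. The \emph{age} of $v$ is $X_v(t)=t-N_v(t)$.

Fix a vertex $v$ of $G$. Let $B_r$ be the ball of radius $r$ about $v$ in $G$, and put
\[
m_*=\min\{r\ge1:\ r|B_r|\ge n\}.
\]

\subsection*{Previous results}
Yates \cite{Y} gave a recursion, over sets of vertices, for the limiting mean age. It was used to bound the age on particular graphs, such as cycles \cite{BBU} and grids \cite{SU1}. The result for general graphs is the main theorem of Maranzatto and Michelen \cite[Theorem~1]{MM}:
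\begin{equation}\label{eq:MM}
\frac1{20}\min\left\{\frac\delta\Delta,\ \frac{|B_{m_*-1}|}{|B_{m_*}|},\ \frac t{m_*}\right\}
\le \frac{\E X_v(t)}{m_*}\le 3\Delta .
\end{equation}
They first identify the law of $X_v(t)$ with that of a truncated first passage time \cite[Theorem~2]{MM}, by reversing time and coupling the clocks with a run of Dijkstra's algorithm. They then estimate the passage time with a small-ball inequality and an upper tail inequality for sums of exponential variables.

I know of no other proof of \eqref{eq:MM}. Among later papers, \cite{MU} takes the percolation identity as an input to derive moment recursions, and \cite{SU2} treats rings with non-Poisson clocks.

\subsection*{What is new}
We prove the following directly from the definition of the model.

\begin{thm}\label{thm:main}
For every finite graph $G$, every vertex $v$ and every $t\ge0$,
\[
\min\left\{\frac t2,\ \frac{m_*}6\right\}\le \E X_v(t)\le(\Delta+1)\,m_* .
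\]
\end{thm}

This implies \eqref{eq:MM}, because $\delta/\Delta\le1$ and $\Delta+1\le3\Delta$ for $\Delta\ge1$.

As in the proof in \cite{MM}, we have normalized the communication rate $\lambda$ to $1$. Multiplying all rates by $\lambda$ turns $X_v(t)$ into $\lambda^{-1}X_v(\lambda t)$ in law. So for general $\lambda$, replace $\E X_v(t)$ by $\lambda\E X_v(t)$, and replace $t$ by $\lambda t$ in the lower bound. (The statement in \cite{MM} divides by $\lambda$ instead; this scaling shows that to be a misprint.)

There are three simplifications.
\begin{enumerate}
\item A shift of time shows that the age has the law of the truncated time at which $v$ first hears from the source. After that we only look at one path at a time, so no time reversal or percolation coupling is needed.
\item The upper bound is a sum of at most $m_*+1$ expected waiting times, so no tail inequality is needed.
\item For the lower bound we count paths forwards from the source, weighted by their rates. In this direction the total weight is at most $1$. This replaces the small-ball inequality, the count of $\Delta^L$ paths and the sum over lengths $L$ in \cite{MM}, and it removes the dependence on the degrees.
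\end{enumerate}

We keep from \cite{MM} the idea of asking whether a packet enters $G$ near $v$ or far from $v$. Waiting along a shortest path is a standard device in rumor spreading \cite{FPRU}. The computation behind \eqref{eq:count} below, a simplex volume times a sum of products of inverse degrees, appears for the push--pull protocol in work of Angel, Mehrabian and Peres \cite[proof of Lemma~3.1]{AMP}. No result from these papers is assumed.

Section~\ref{sec:proof} is the entire proof of Theorem~\ref{thm:main}. Sections~\ref{sec:fpp} and~\ref{sec:examples} are supplements.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $m=m_*$. Almost surely no two rings are simultaneous. A \emph{chain of length $k$} is a sequence of rings, at times $t_1<\dots<t_k$, on the successive arcs of a path
\[
o\to u_1\to\dots\to u_k
\]
with distinct vertices. We call it a chain \emph{to} $u_k$ that \emph{enters} at $u_1$. Let $T$ be the first time at which a chain to $v$ is completed.

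\subsection*{Step 1: shift time}
Let $0\le s<t$. Then $X_v(t)\le s$ if and only if $[t-s,t]$ contains a chain to $v$. Indeed, such a chain delivers to $v$ a timestamp of at least $t-s$. Conversely, if $v$ holds a timestamp of at least $t-s>0$, tracing that timestamp back to the source gives such a chain.

The clocks have the same law on $[t-s,t]$ as on $[0,s]$, so $\P(X_v(t)\le s)=\P(T\le s)$. Since also $X_v(t)\le t$, we get
\begin{equation}\label{eq:shift}
X_v(t)\eqd\min\{T,t\}.
\end{equation}

\subsection*{Step 2: the upper bound}
Wait for the first ring from the source into $B_m$. This takes expected time $n/|B_m|\le m$. From the vertex that is hit, follow a fixed shortest path to $v$, waiting at each arc for its next ring. There are at most $m$ such arcs. Each has a clock independent of those used before it, so each wait is exponential with mean at most $\Delta$. This produces a chain to $v$, and hence
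\[
\E X_v(t)\le\E T\le m+\Delta m .
\]

\subsection*{Step 3: the lower bound}
Fix a path from $o$ with arcs $e_1,\dots,e_k$. Its clocks are independent, so the expected number of chains along it in $[0,s]$ is
\[
\int_{0<t_1<\dots<t_k<s}w_{e_1}\cdots w_{e_k}\,dt_1\cdots dt_k
=w_{e_1}\cdots w_{e_k}\,\frac{s^k}{k!}.
\]
The rates out of any node, including $o$, add up to at most $1$. Summing over $e_k$, then over $e_{k-1}$, and so on, therefore gives
\begin{equation}\label{eq:count}
\P\big([0,s]\text{ contains a chain of length }k\big)\le\frac{s^k}{k!}.
\end{equation}
A chain to $v$ either enters in $B_{m-1}$ or begins with a chain of length $m+1$. The source rings into $B_{m-1}$ at rate $|B_{m-1}|/n$, so
\[
\P(T\le s)\le\frac{s|B_{m-1}|}{n}+\frac{s^{m+1}}{(m+1)!}.
\]
By minimality of $m$ we have $(m-1)|B_{m-1}|<n$ (trivially so if $m=1$). Hence $m|B_{m-1}|<2n$, and the first term is at most $2s/m$. For $s\le m/3$ we have $s^m\le(m/e)^m\le m!$, so the second term is at most $s/m$. With $a=\min\{t,m/3\}$, equation \eqref{eq:shift} now gives
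\[
\E X_v(t)=\int_0^t\P(T>s)\,ds\ge\int_0^a\Big(1-\frac{3s}m\Big)\,ds\ge\frac a2 .
\]
This proves Theorem~\ref{thm:main}. \qed

\medskip
The same proof works on directed graphs. There $\deg_G$ and $\Delta$ refer to out-degrees, and $B_r$ is the set of vertices having a path of at most $r$ arcs to $v$.

\section{The percolation identity}\label{sec:fpp}

We did not need the distributional identity of \cite{MM}, but it too follows from Step~1 without time reversal. What remains is the classical equivalence between spreading by Poisson clocks and first passage percolation with exponential weights (see \cite{R,ADH}). We prove it by exchanging one arc at a time, in the manner of Lindeberg, which avoids exploration algorithms and stopping times.

\begin{thm}[{\cite[Theorem 2]{MM}}]\label{thm:fpp}
Consider the gossip process on any finite directed network with source $o$ and arbitrary rates $w_e>0$. Let $\tau_e$ be independent exponential variables with rates $w_e$. Let $D$ be the minimum of $\sum_{e\in\gamma}\tau_e$ over directed paths $\gamma$ from $o$ to $v$. Then $X_v(t)\eqd\min\{D,t\}$ for every $t\ge0$.
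\end{thm}

In \cite{MM}, $D$ is written as the passage time from $v$ to $o$ with all arcs reversed, which is the same quantity. An empty minimum is $\infty$.

\begin{proof}
Step 1 did not use the values of the rates, so it suffices to show $T\eqd D$. We may discard the nodes that cannot be reached from $o$. Take the $\tau_e$ independent of the clocks, and consider two rules for crossing an arc $e$ from time $a$:
\[
c_e(a)=\text{the first ring of $e$ after $a$},\qquad d_e(a)=a+\tau_e .
\]
Both are nondecreasing in $a$ and at least $a$. For each fixed $a$ they have the same law.

Choose a rule $f_e\in\{c_e,d_e\}$ for each arc. Let $A(x)$ be the earliest arrival time $f_{e_k}\circ\dots\circ f_{e_1}(0)$ over all walks $e_1,\dots,e_k$ from $o$ to $x$, with $A(o)=0$. Erasing a loop never delays arrival, so the minimum is attained on a path. If every rule is $c_e$ then $A(v)=T$, and if every rule is $d_e$ then $A(v)=D$. So it suffices to show that changing the rule on a single arc $e=(x,y)$ preserves the law of $A(v)$.

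Let $A'$ be the earliest arrival at $v$ from $o$ avoiding $e$. Let $H(b)$ be the earliest arrival at $v$, avoiding $e$, when starting from $y$ at time $b$. A path uses $e$ at most once, so by monotonicity
\[
A(v)=\min\big\{A',\ H\big(f_e(A(x))\big)\big\}.
\]
Condition on the randomness of all arcs other than $e$. This fixes $A'$ and $H$. It also fixes $A(x)$, since no path to $x$ uses $e$. Thus $f_e(A(x))$ has the same conditional law under either rule, and so does $A(v)$.
\end{proof}

\section{The improved constants}\label{sec:examples}

The gain in the lower bound can be of order $n$. Take a path on $n/2$ vertices with $v$ at one end, and attach $n/2$ leaves to the other end. Then $m_*\sim\sqrt n$, and \eqref{eq:MM} gives a lower bound on $\E X_v(t)$ of order at most $n^{-1/2}$. For $t\ge m_*/3$, Theorem~\ref{thm:main} gives $m_*/6$. This is the right order: Step~2 uses only degrees in $B_{m_*}$, so here it gives $\E X_v(t)\le3m_*$ for large $n$.

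The constant in the upper bound cannot be improved.

\begin{prop}
For every $\Delta\ge3$ and $\varepsilon>0$ there is a tree of maximum degree $\Delta$ with a vertex $v$ such that $\lim_{t\to\infty}\E X_v(t)\ge(\Delta+1-\varepsilon)m_*$.
\end{prop}

\begin{proof}
Fix $\Delta$ and let $L\to\infty$. Take a path $v=x_0,x_1,\dots,x_L$ and attach $\Delta-2$ leaves to each of $x_1,\dots,x_{L-1}$. Let $C$ be the set of all these vertices except $x_L$, so that $|C|\le\Delta L$. Make $x_L$ the root of a binary tree with $L^3$ vertices and depth $O(\log L)$. From one leaf of that tree, hang a path long enough to make $n=L^4$. Then
\[
m_*\le L+O(\log L),\qquad |B_{L^2}|=L^3+O(L^2).
\]

Let $\sigma$ be the time of the first ring from the source into $B_{L^2}$. Then $\sigma/L$ converges in law to an exponential variable $Z$ of mean $1$. Let $\rho$ be the time needed to travel along $x_L,\dots,x_0$, starting at time $\sigma$ and waiting at each arc for its next ring. It is a sum of $L$ independent exponential variables, one of mean at most $3$ and the others of mean $\Delta$. So $\rho/L\to\Delta$ in probability.

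Fix $K>0$. The probability that the source rings into $C$ during $[0,KL]$ is at most $K\Delta/L^2$. By \eqref{eq:count}, the probability that $[0,KL]$ contains a chain of length $L^2$ is at most $(eK/L)^{L^2}$. Both tend to $0$. If neither event occurs, every chain to $v$ in $[0,KL]$ enters in $B_{L^2}\setminus C$. It therefore reaches $x_L$ no earlier than $\sigma$, and reaches $v$ no earlier than $\sigma+\rho$.

Hence $T\ge\min\{\sigma+\rho,KL\}$ with probability $1-o(1)$, and
\[
\liminf_{L\to\infty}\frac{\E T}{L}\ge\E\min\{Z+\Delta,K\}.
\]
The right side tends to $\Delta+1$ as $K\to\infty$. Finally, $\lim_{t\to\infty}\E X_v(t)=\E T$ by \eqref{eq:shift}.
\end{proof}

\end{document}
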